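\documentclass[reqno,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\theoremstyle{remark}
\newtheorem*{Remarks*}{Remarks}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\kp}{\mathfrak{p}}
\newcommand{\km}{\mathfrak{m}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Car}{Car}
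\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Abel's problem and Gauss congruences for fewer primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\eta$ be an algebraic Laurent series with algebraic coefficients. Delaygue and Rivoal showed that $y'=\eta y$ has a non-zero algebraic solution exactly when the coefficients of $x\eta(x)$ satisfy Gauss congruences for all but finitely many primes. We prove that any set of primes of upper density greater than $2/3$ is enough, whatever the genus of $\eta$, and even if the congruences only hold modulo $p$. The constant cannot be taken below $1/2$, and we reach $1/2$ for Jacobians with complex multiplication. For sets of primes defined by Chebotarev conditions, we obtain a complete answer: such a set is enough for every $\eta$ if and only if its Frobenius classes generate the Galois group. For instance, the primes $p\equiv3 \bmod 4$ are enough. When the residues of $\eta\,dx$ are rational, so are the primes in any reduced residue class. These results follow from a sharp density theorem for $p$-th powers of invariant derivations on semi-abelian varieties.
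\end{abstract}

\section{Introduction}

Abel's problem asks for which algebraic functions $\eta$ the equation
\begin{equation}\label{eq:abel}
y'=\eta y
\end{equation}
has a non-zero algebraic solution. When it has one, we say that \eqref{eq:abel} is \emph{algebraically solvable}. The question is decidable, by the work of Risch \cite{Risch} and of Baldassarri and Dwork \cite{BD}. Delaygue and Rivoal \cite{DR1} gave an arithmetic answer in terms of Gauss congruences, and later extended it to number fields \cite{DR2}. Their criterion rests on the rank one case of Grothendieck's $p$-curvature conjecture, due to Chudnovsky and Chudnovsky \cite{CC}. It requires the congruences for almost all primes, that is, for all but finitely many.

We study here how many primes are really needed. In Section \ref{sec:dens} we state Theorem~\ref{theo:main}, according to which a fixed proportion of them, independent of $\eta$, is enough. In Section~\ref{sec:frob} we turn to sets of primes defined by Chebotarev conditions, which may have arbitrarily small density. Theorem \ref{theo:frob} determines exactly which of them are enough.

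Both results are deduced from Theorem \ref{theo:group}, a statement on semi-abelian varieties presented in Section \ref{sec:group}. Two applications are given in Section \ref{sec:appl}, and the proofs occupy Sections \ref{sec:proofs} and \ref{sec:semi}.

\subsection{A criterion with a proportion of the primes}\label{sec:dens}

Throughout the paper, $\eta\in\Qbar((x))$ is algebraic over $\Qbar(x)$ and we write
$$
x\eta(x)=\sum_{m\in\Z}a_mx^m .
$$
The coefficients $a_m$ lie in a number field $K$. Puiseux expansions at other algebraic points reduce to this case by a change of variable, as in \cite[Corollary 1]{DR1}.

\begin{defi}
A prime number $p$ is a \emph{Cartier prime} for $\eta$ if, for every prime $\kp$ of $K$ above $p$ and every $m\in\Z$, the number $a_m$ is $\kp$-integral and
$$
a_{mp}\equiv a_m^p \mod \kp .
$$
When $K=\Q$, it is a \emph{Gauss prime} for $\eta$ if $a_{mp}-a_m\in mp\Z_{(p)}$ for every $m\in\Z$.
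\end{defi}

The first notion does not depend on $K$. By Eisenstein's theorem, almost every Gauss prime is a Cartier prime. The same holds for the Gauss congruences over number fields defined in \cite{DR2}. The known criterion reads as follows.

\begin{thmx}[Delaygue--Rivoal \cite{DR1,DR2}]\label{theo:DR}
Equation \eqref{eq:abel} is algebraically solvable if and only if almost all primes are Cartier primes for $\eta$. When $K=\Q$, this holds if and only if almost all primes are Gauss primes for $\eta$.
\end{thmx}

Over $\Q$, the version with Cartier primes is due to Bostan, see \cite[Section 1]{DR2}. We shall only use the elementary half of Theorem \ref{theo:DR}, namely that the congruences are necessary.

The \emph{upper} and \emph{lower densities} of a set $\cP$ of primes are the upper and lower limits of
$$
\frac1{\log X}\sum_{p\in\cP,\ p\le X}\frac{\log p}{p}
$$
as $X\to\infty$. Both are equal to the natural density of $\cP$ when the latter exists. Our main result is the following.

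\begin{theo}\label{theo:main}
Equation \eqref{eq:abel} is algebraically solvable if and only if the Cartier primes for $\eta$ have upper density greater than $2/3$. When $K=\Q$, the same holds with Gauss primes. More precisely, if \eqref{eq:abel} is not algebraically solvable, then there is a constant $c(\eta)$ such that, for all $X\ge2$,
$$
\sum_{\substack{p\le X\\ p\textup{ is not a Cartier prime}}}\frac{\log p}{p}\ \ge\ \frac13\log X-c(\eta).
$$
\end{theo}

The constant $2/3$ cannot be replaced by any number less than $1/2$. Indeed, let $\alpha\notin\Q$ be an algebraic integer with conjugates $\alpha_1,\dots,\alpha_r$, and take
\begin{equation}\label{eq:example}
x\eta(x)=\sum_{i=1}^r\frac{\alpha_i}{1-\alpha_ix}\in\Q(x),\qquad\text{so that}\qquad a_m=\sum_{i=1}^r\alpha_i^{m+1}\quad(m\ge0).
\end{equation}
The solution $x^{a_0}\prod_i(1-\alpha_ix)^{-\alpha_i}$ is transcendental. However, every prime $p$ that splits completely in $\Q(\alpha)$ is a Gauss prime, because $b^{mp}-b^m\in mp\Z_p$ for $b\in\Z_p$. For $r=2$, these primes have density $1/2$.

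The proof of Theorem \ref{theo:main} often gives $1/2$, or a constant close to it. Let $\cC$ be the smooth projective curve with function field $\Qbar(x,\eta)$, let $J$ be its Jacobian, and consider the differential $\omega:=\eta\,dx$ on $\cC$.

\begin{theo}\label{theo:fine}
Assume that \eqref{eq:abel} is not algebraically solvable, and let $\delta$ be the upper density of the Cartier primes for $\eta$.
\begin{itemize}
\item[\textup{(i)}] If $\omega$ has a multiple pole or an irrational residue, then $\delta\le1/2$.
\item[\textup{(ii)}] Otherwise, let $A$ be the non-zero quotient of $J$ attached to $\omega$ in Section \ref{sec:jac}, and let $g$ be its dimension. Then
$$
\delta\le\frac12+\frac1{4g+2}.
$$
\item[\textup{(iii)}] In case \textup{(ii)}, if one simple factor of $A$ has complex multiplication, then $\delta\le1/2$.
\end{itemize}
In particular, $\delta\le1/2$ whenever all the simple factors of $J$ have complex multiplication.
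\end{theo}

\begin{Remarks*}
$\bullet$ Density versions of the algebraicity theorems of Chudnovsky--Chudnovsky and Bost \cite{Bost} were obtained by Herblot \cite{Herblot} and Tang \cite[Section 5]{Tang}, following work of Gasbarri. They show that a set of primes of density one is enough. They also provide thresholds that depend on the dimension of the ambient group. For Abel's problem, Herblot's inequality leads to $3/4$ in genus one, and the thresholds so obtained tend to $1$ with $g$. The bound in (ii) decreases with $g$ instead. We know of no earlier threshold below $1$ that is independent of the genus.

$\bullet$ In another direction, F\"urnsinn and Pannier \cite{FP} have bounded explicitly the primes that must be tested when $\eta\in\Q(x)$. We do not make $c(\eta)$ explicit.

$\bullet$ We expect Theorem \ref{theo:main} to hold with $1/2$ in place of $2/3$, but we have not proved it. The case left open is (ii) when no simple factor of $A$ has complex multiplication.
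\end{Remarks*}

\subsection{Primes in progressions and Frobenian sets}\label{sec:frob}

Let $L/\Q$ be a finite Galois extension and $\Omega$ a non-empty union of conjugacy classes of $\Gal(L/\Q)$. We write $\cP(L,\Omega)$ for the set of unramified primes whose Frobenius class is contained in $\Omega$, and call it a \emph{Frobenian set}. For these sets we obtain the best possible statement.

\begin{theo}\label{theo:frob}
Let $\cP=\cP(L,\Omega)$ be a Frobenian set.
\begin{itemize}
\item[\textup{(i)}] Assume that $\Omega$ generates $\Gal(L/\Q)$, or that all the residues of $\omega$ are rational. Then \eqref{eq:abel} is algebraically solvable if and only if almost all $p\in\cP$ are Cartier primes for $\eta$. When $K=\Q$, the same holds with Gauss primes.
\item[\textup{(ii)}] Assume that $\Omega$ does not generate $\Gal(L/\Q)$. Then there is $\eta\in\Q(x)$ such that every $p\in\cP$ is a Gauss prime for $\eta$ and \eqref{eq:abel} is not algebraically solvable.
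\end{itemize}
\end{theo}

A proper subgroup contains at most half of the elements of a group. Hence every Frobenian set of density greater than $1/2$ is enough, and $1/2$ is optimal. Taking for $L$ a cyclotomic field, we get the following.

\begin{coro}\label{coro:AP}
Let $a$ and $q\ge1$ be coprime integers. Theorem \ref{theo:DR} remains true for every $\eta$ when it is restricted to the primes $p\equiv a \bmod q$ if and only if $a$ generates $(\Z/q\Z)^\times$. For those $\eta$ such that $\omega$ has rational residues, it remains true for all $a$ and $q$.
\end{coro}

\subsection{A density theorem on semi-abelian varieties}\label{sec:group}

Let $G$ be a semi-abelian variety over a number field $K$. We identify $\Lie G$ with the space of invariant derivations, and its dual with the space of invariant differential forms. A linear form $\phi$ on $\Lie G$ is \emph{non-degenerate} if there is no non-zero connected algebraic subgroup of $G_{\Qbar}$ on whose Lie algebra $\phi$ vanishes.

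Let $W$ be a subspace of $\ker\phi$. For almost all primes $\kp$ of $K$, we can reduce $G$, $\phi$ and $W$ modulo $\kp$. In characteristic $p$, the $p$-th power of an invariant derivation is again an invariant derivation. We call $\kp$ \emph{active} for $W$ if $\phi(\partial^p)\neq0$ for some $\partial$ in the reduction of $W$, and we set
$$
\varepsilon_W(p):=\sum_{\kp\mid p,\ \kp\text{ active}}\frac{[K_\kp:\Q_p]}{[K:\Q]}\in[0,1].
$$
Since invariant derivations commute, the map $\partial\mapsto\phi(\partial^p)$ is additive and $p$-semilinear. It can therefore be tested on a basis of $W$, and enlarging $K$ does not change $\varepsilon_W(p)$.

\begin{theo}\label{theo:group}
Let $G$ be an extension of an abelian variety of dimension $g\ge0$ by a torus of dimension $t\ge1$. Let $\phi$ be a non-degenerate linear form on $\Lie G$, and let $W\subset\ker\phi$ have dimension $k\ge1$. Then, as $X\to\infty$,
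$$
\sum_{p\le X}\varepsilon_W(p)\frac{\log p}{p}\ \ge\ \frac{k}{2g+t}\log X-o(\log X).
$$
If $W=\ker\phi$, then the error term is $O(1)$.
\end{theo}

\begin{Remarks*}
$\bullet$ The constant is attained for $g=0$ and all $1\le k<t$. Let $L/\Q$ be Galois of degree $t$, with bases $(\lambda_j)$ and $(\lambda_j^*)$ that are dual for the trace. For $\sigma\in\Gal(L/\Q)$, we have
\begin{equation}\label{eq:dual}
\sum_j\lambda_j\,\sigma(\lambda_j^*)=\begin{cases}1&\text{if }\sigma=1,\\0&\text{otherwise.}\end{cases}
\end{equation}
On $\Gm^t$, take $\phi=\sum_j\lambda_j\,d\zeta_j/\zeta_j$. Let $W$ be spanned by the vectors $(\sigma^{-1}\lambda_j^*)_j$, where $\sigma$ runs through $k$ non-trivial automorphisms. Up to a finite set, the active primes are those whose Frobenius is one of these automorphisms, and Chebotarev's theorem gives the proportion $k/t$.

$\bullet$ The proof uses an interpolation determinant, in the sense of Laurent (see \cite{Waldschmidt}). Making a determinant divisible by many primes through Frobenius congruences goes back at least to Cantor and Straus \cite{CS}. We borrow the weighted row operations of Section \ref{sec:det} from OpenAI's work on Landau--Siegel zeros \cite{OpenAI}, which Banks \cite{Banks} has extended to Chebotarev sums. Those papers deal with polynomials evaluated at algebraic integers, and they also make use of auxiliary number fields.

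$\bullet$ Two further points are needed here. First, an active prime spoils the divisibility in only one direction of $W$ out of $k$, which is why the constant in Theorem \ref{theo:main} does not degenerate with the genus. Second, to exploit this, the determinant must involve all directions of $W$ equally. This requires an interpolation lemma with the exponent $2g+t$. We derive it from Philippon's zero estimate \cite{Philippon} on a dual group, in the spirit of the Fourier--Borel duality of \cite{Waldschmidt}. See \cite{Fischler} for other interpolation lemmas on algebraic groups.
\end{Remarks*}

\section{Applications}\label{sec:appl}

\subsection{A converse to Eisenstein's theorem}

Only finitely many primes divide the denominators of an algebraic power series. The theorem of Chudnovsky and Chudnovsky used in \cite{DR1} is a converse for series with algebraic logarithmic derivative. It can be strengthened as follows.

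\begin{coro}
Let $y\in1+x\Q[[x]]$ be transcendental over $\Q(x)$, with $y'/y$ algebraic. Then the primes that divide the denominator of some coefficient of $y$ have lower density at least $1/3$, and infinitely many of them are congruent to $3$ modulo $4$.
\end{coro}

\begin{proof}
If $y\in\Z_{(p)}[[x]]$, then $p$ is a Gauss prime for $y'/y$ by the Dieudonn\'e--Dwork lemma, see \cite[Section 3]{DR1}. We conclude by Theorem \ref{theo:main} and Corollary \ref{coro:AP}.
\end{proof}

\subsection{Fermat congruences and hyperelliptic integrals}

When $W$ is a line, Theorem \ref{theo:group} deals with a single index $m$. For $m=1$, the congruence is the analogue of Fermat's little theorem, and it may imply all the others. The following is proved in Section \ref{sec:proofmain}.

\begin{coro}\label{coro:fermat}
Assume that $J$ is simple of dimension $g\ge1$, and that $\omega$ has at most simple poles, with rational residues. Then \eqref{eq:abel} is algebraically solvable if and only if the primes $p$ such that $a_p\equiv a_1^p \bmod \kp$ for all $\kp\mid p$ have upper density greater than $2g/(2g+1)$.
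\end{coro}

For example, let $f\in\Q[x]$ be monic and squarefree, of degree $2g+2\geq4$, with $f(0)=1$. Let $b\in\Q[x]$ be non-zero of degree at most $g$, and take $\eta=b/\sqrt f$. The only possible poles of $\omega$ are the two points at infinity. They are simple, with rational residues. The Jacobian is simple if $g=1$, or if the Galois group of $f$ is the full symmetric group \cite{Zarhin}. For large $p$ we have $f^{-1/2}\equiv f^{(p-1)/2}$ modulo $(p,x^p)$. In these cases, therefore, $\int b\,dx/\sqrt f$ is the logarithm of an algebraic function if and only if
$$
[x^{p-1}]\ b(x)f(x)^{(p-1)/2}\equiv b(0)\mod p
$$
for a set of primes of upper density greater than $2g/(2g+1)$.

\section{Proofs of the arithmetic criteria}\label{sec:proofs}

In this section we assume Theorem \ref{theo:group}. We enlarge $K$ whenever needed, so that it is Galois over $\Q$ and the finitely many objects under consideration are defined over it.

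\subsection{The Cartier operator}

The inclusion $\Qbar(x,\eta)\subset\Qbar((x))$ defines a point $o$ of $\cC$ at which $x$ is a local parameter, and $\omega=\sum a_mx^m\,dx/x$ there. For almost all $\kp$, the curve has good reduction, $x$ remains a local parameter at $o$, and the poles of $\omega$ remain distinct and keep their orders.

We recall some properties of the Cartier operator $\Car$ on closed $1$-forms, over a perfect field of characteristic $p$; see \cite[Section 7]{Katz}. It commutes with pull-backs. For every derivation $\partial$, it satisfies
\begin{equation}\label{eq:cartier}
(\Car\varpi)(\partial)^p=\varpi(\partial^p)-\partial^{p-1}\big(\varpi(\partial)\big).
\end{equation}
On a curve, in any local parameter $z$, it is given by
\begin{equation}\label{eq:cartierloc}
\Car\Big(\sum_mb_mz^m\frac{dz}z\Big)=\sum_mb_{mp}^{1/p}z^m\frac{dz}z .
\end{equation}

\begin{lem}\label{lem:poles}
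If $\omega$ has a multiple pole, then there are only finitely many Cartier primes. If $r$ is a residue of $\omega$, then $r^p\equiv r \bmod \kp$ for almost all Cartier primes $p$ and all $\kp\mid p$.
\end{lem}

\begin{proof}
Let $p$ be a large Cartier prime. By \eqref{eq:cartierloc} at $o$, we have $\Car\omega=\omega$ modulo every $\kp\mid p$. Now apply \eqref{eq:cartierloc} at a pole with residue $r$. Since $p$ exceeds the order of this pole, $\Car\omega$ has at most a simple pole there, with residue $r^{1/p}$.
\end{proof}

\subsection{The semi-abelian variety attached to $\omega$}\label{sec:jac}

Assume that $\omega$ has at most simple poles, and let $\km$ be its polar divisor. Let $J_\km$ be the generalized Jacobian, with $J_\km=J$ if $\km=0$, and let $\iota:\cC\setminus\km\to J_\km$ be an Abel--Jacobi map. By Rosenlicht's theory \cite[Chapter V]{Serre}, $J_\km$ is an extension of $J$ by a torus, and $\iota^*$ is an isomorphism from the invariant forms on $J_\km$ onto $H^0(\cC,\Omega^1(\km))$. Let $\varpi$ be the invariant form with $\iota^*\varpi=\omega$. If $\km\ne0$, the torus is $(\prod_{P\in\km}\Gm)/\Gm$, and $\varpi$ restricts to it as $\pm\sum_P\mathrm{res}_P(\omega)\,d\zeta_P/\zeta_P$.

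On $J_\km\times\Gm$, consider the invariant form
$$
\phi:=\varpi-\frac{d\zeta}{\zeta}.
$$
There is a largest connected algebraic subgroup $G_0$ on whose Lie algebra $\phi$ vanishes. We set $G:=(J_\km\times\Gm)/G_0$. Then $\phi$ descends to a non-degenerate form on $G$, still denoted by $\phi$, and we let $V\subset\Lie G$ be its kernel. The abelian part $A$ of $G$ is the quotient of $J$ by the image of $G_0$. Let $g=\dim A$ and let $t$ be the dimension of the torus of $G$.

\begin{prop}\label{prop:jac}
\textup{(i)} The integer $t$ is the dimension of the $\Q$-vector space spanned by $1$ and the residues of $\omega$. In particular, $t\ge1$.

\textup{(ii)} If $V=0$, then \eqref{eq:abel} is algebraically solvable.

\textup{(iii)} There are vectors $\xi_0,\xi_1,\dots$ spanning $V$ such that, for each $m$ and almost all $\kp$,
$$
\phi(\xi_m^p)\equiv a_{mp}-a_m^p\mod\kp .
$$

\textup{(iv)} We have $\varepsilon_V(p)=0$ for almost all Cartier primes $p$.
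\end{prop}

\begin{proof}
(i) Evaluation of $\phi$ on cocharacters is a $\Z$-linear map to $\Qbar$. On the cocharacters of $J_\km\times\Gm$, its values have the same $\Q$-span as $1$ and the residues. These cocharacters map onto a subgroup of finite index in the cocharacter group of $G$. On the latter, the evaluation is injective because $\phi$ is non-degenerate.

(ii) If $V=0$, then $G\simeq\Gm$. The quotient map has the form $\chi\cdot\zeta^j$, with $\chi$ a character of $J_\km$, and $\phi=c\,(d\chi/\chi+j\,d\zeta/\zeta)$ for some $c$. Hence $cj=-1$, and $(\chi\circ\iota)^{-1/j}$ is an algebraic solution of \eqref{eq:abel}.

(iii) Define $\partial_m\in\Lie J_\km$ by requiring that
$$
\iota^*\varpi'=\sum_{m\ge0}\varpi'(\partial_m)\,x^m\frac{dx}x
$$
for every invariant form $\varpi'$. These vectors span $\Lie J_\km$ because $\iota^*$ is injective, and $\varpi(\partial_m)=a_m$. So the vectors $(\partial_m,\,a_m\zeta\partial_\zeta)$ span the kernel of $\phi$ on $J_\km\times\Gm$, and their images $\xi_m$ span $V$.

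Fix $m$ and reduce modulo a large $\kp$. By \eqref{eq:cartier}, we have $(\Car\varpi)(\partial)^p=\varpi(\partial^p)$ for every invariant $\partial$, so that $\Car\varpi$ is invariant. Comparing the $m$-th coefficients in $\iota^*\Car\varpi=\Car\omega$ gives $\varpi(\partial_m^p)=a_{mp}$. Moreover $(a_m\zeta\partial_\zeta)^p=a_m^p\zeta\partial_\zeta$, and homomorphisms commute with $p$-th powers. The congruence follows.

(iv) Apply (iii) to a basis of $V$ extracted from the $\xi_m$.
\end{proof}

\subsection{Proofs of Theorems \ref{theo:main} and \ref{theo:fine}}\label{sec:proofmain}

\begin{proof}[Proof of Theorem \ref{theo:main} and of Theorem \ref{theo:fine} \textup{(i)} and \textup{(ii)}]
The congruences are necessary by Theorem \ref{theo:DR}. Assume that \eqref{eq:abel} is not algebraically solvable. If $\omega$ has a multiple pole, we conclude by Lemma \ref{lem:poles} and Mertens' estimate $\sum_{p\le X}(\log p)/p=\log X+O(1)$.

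Otherwise, $\dim V=g+t-1\ge1$ by Proposition \ref{prop:jac} (ii). Theorem \ref{theo:group} with $W=V$, together with Proposition \ref{prop:jac} (iv), gives
$$
\sum_{\substack{p\le X\\ p\text{ is not a Cartier prime}}}\frac{\log p}{p}\ \ge\ \frac{g+t-1}{2g+t}\log X-O(1).
$$
If some residue is irrational, then $t\ge2$ and the fraction is at least $1/2$. If not, then $t=1$ and $g\ge1$, and the fraction is $g/(2g+1)\ge1/3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:fermat}]
Only the sufficiency needs a proof. Assume that \eqref{eq:abel} is not algebraically solvable. Then $t=1$ and $A\ne0$, so that $A=J$. The image of $\xi_1$ in $\Lie J$ sends a regular differential $\omega'$ on $\cC$ to $(\omega'/dx)(o)$. The canonical system has no base point, hence $\xi_1\ne0$. Apply Theorem \ref{theo:group} to the line spanned by $\xi_1$. By Proposition \ref{prop:jac} (iii), the congruence fails on a set of primes of lower density at least $1/(2g+1)$.
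\end{proof}

For a semi-abelian variety $G'$, let $G'_{\mathrm{ab}}$ be its largest abelian subvariety. We shall twice use the following consequence of Theorem \ref{theo:group}.

\begin{lem}\label{lem:line}
Let $G'$ be an extension of an abelian variety of dimension $g'$ by a torus of dimension $t'\ge1$. Let $\phi'$ be a linear form on $\Lie G'$ that vanishes on no non-zero cocharacter, and let $\partial\in\ker\phi'$ lie outside $\Lie G'_{\mathrm{ab}}$. Define $\varepsilon(p)$ as in Section \ref{sec:group}, using the primes $\kp$ such that $\phi'(\partial^p)\not\equiv0$. Then
$$
\sum_{p\le X}\varepsilon(p)\frac{\log p}{p}\ \ge\ \frac{\log X}{2g'+t'}-o(\log X).
$$
\end{lem}

\begin{proof}
The largest connected subgroup $G'_0$ on whose Lie algebra $\phi'$ vanishes contains no non-trivial torus. It is thus an abelian variety, and $\partial\notin\Lie G_0'$. Apply Theorem \ref{theo:group} to $G'/G_0'$ and to the line spanned by the image of $\partial$.
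\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:fine} \textup{(iii)}]
Here $t=1$, so $V$ maps isomorphically onto $\Lie A$ under $\pr:G\to A$. Let $A'\subset A$ be a simple abelian subvariety of dimension $g'$ whose endomorphism ring $\cO$ is an order in a field $F$ of degree $2g'$. Let $G'$ be the algebraic group of those homomorphisms $f$ from the additive group of $\cO$ to $G$ such that
$$
\pr f(1)\in A'\quad\text{and}\quad \pr f(\alpha)=\alpha\cdot\pr f(1)\quad\text{for all }\alpha\in\cO .
$$
It is an extension of $A'$ by $\Gm^{2g'}$, and $\cO$ acts on it by $(\beta f)(\alpha)=f(\alpha\beta)$. We view $\Lie G'$ inside $\mathrm{Hom}(\cO,\Lie G)$.

The subspace $V':=\{\partial\in\Lie G':\partial(\cO)\subset V\}$ is stable under $\cO$ and maps isomorphically onto $\Lie A'$. It is not contained in $\Lie G'_{\mathrm{ab}}$. Otherwise the two spaces would be equal, because $\dim G'_{\mathrm{ab}}\le g'$. The image of $G'_{\mathrm{ab}}$ under $f\mapsto f(1)$ would then be a non-zero connected subgroup of $G$ with Lie algebra in $V$. We can therefore choose an eigenvector $\partial\in V'$ outside $\Lie G'_{\mathrm{ab}}$, with $\beta\partial=\sigma_0(\beta)\partial$ for some embedding $\sigma_0:F\to\Qbar$.

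Let $(\alpha_j)$ be a $\Z$-basis of $\cO$, with dual basis $(\alpha_j^*)$ for the trace. For each embedding $\sigma:F\to\Qbar$, define a linear form on $\Lie G'$ by
$$
\phi_\sigma(z):=\sum_j\sigma(\alpha_j^*)\,\phi\big(z(\alpha_j)\big).
$$
It vanishes on $V'$. It vanishes on no non-zero cocharacter, because the $\sigma(\alpha_j^*)$ are linearly independent over $\Q$. Lemma \ref{lem:line} applies to $\phi_\sigma$ and $\partial$, with the constant $1/(4g')$. Let $\varepsilon_\sigma(p)$ be the corresponding weights.

Suppose that $\phi_\sigma(\partial^p)\not\equiv0$ modulo a large $\kp$. Then $\phi(\partial(\alpha_j)^p)\not\equiv0$ for some $j$, so $\kp$ is active for $V$. The identity $\sum_j\alpha_j^*\otimes\alpha_j\beta=\sum_j\alpha_j^*\beta\otimes\alpha_j$ shows that $\phi_\sigma(\beta z)=\sigma(\beta)\phi_\sigma(z)$, while $\beta(\partial^p)=\sigma_0(\beta)^p\partial^p$. Hence $\sigma(\beta)\equiv\sigma_0(\beta)^p$ for all $\beta\in\cO$, and this holds for at most one $\sigma$. Consequently, $\sum_\sigma\varepsilon_\sigma(p)\le\varepsilon_V(p)$ for almost all $p$. We sum over the $2g'$ embeddings and use Proposition \ref{prop:jac} (iv). The primes that are not Cartier primes have lower density at least $1/2$.
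\end{proof}

\subsection{Proof of Theorem \ref{theo:frob}}

\begin{prop}\label{prop:class}
Assume that $\omega$ has at most simple poles, with rational residues, and that \eqref{eq:abel} is not algebraically solvable. Let $L/\Q$ be Galois of degree $\ell$, and let $\Omega$ be a conjugacy class of $\Gal(L/\Q)$. Then the primes of $\cP(L,\Omega)$ that are not Cartier primes have lower density at least $|\Omega|/(\ell(2g+1))$.
\end{prop}

\begin{proof}
We have $t=1$ and $V\ne0$. Since $G_{\mathrm{ab}}\ne G$ and $V$ is a hyperplane, an inclusion $V\subset\Lie G_{\mathrm{ab}}$ would be an equality, which non-degeneracy forbids. Choose $\partial\in V$ outside $\Lie G_{\mathrm{ab}}$, and choose $\sigma\in\Omega$. We may assume that $L\subset K$. With dual bases $(\lambda_j)$ and $(\lambda_j^*)$ of $L$, consider on $G^\ell$ the form and the vector
$$
\phi'(z_1,\dots,z_\ell):=\sum_j\lambda_j\phi(z_j),\qquad \partial':=\big(\sigma^{-1}(\lambda_j^*)\,\partial\big)_{1\le j\le\ell}.
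$$
The form $\phi'$ vanishes on no non-zero cocharacter. The vector $\partial'$ lies in $\ker\phi'$, and outside the Lie algebra of $(G^\ell)_{\mathrm{ab}}=(G_{\mathrm{ab}})^\ell$. So Lemma \ref{lem:line} applies, with the constant $1/(\ell(2g+1))$.

Let $\sigma_\kp\in\Gal(L/\Q)$ be the Frobenius of a large prime $\kp$. Then
$$
\phi'(\partial'^{\,p})\equiv\Big(\sum_j\lambda_j\,\sigma_\kp\sigma^{-1}(\lambda_j^*)\Big)\phi(\partial^p)\mod\kp .
$$
By \eqref{eq:dual}, this is non-zero only if $\sigma_\kp=\sigma$ and $\kp$ is active for $V$. Thus, for large $p$, the weight $\varepsilon(p)$ vanishes unless $p$ belongs to $\cP(L,\Omega)$ and is not a Cartier prime. In that case $\varepsilon(p)\le1/|\Omega|$, because the elements $\sigma_\kp$, for $\kp\mid p$, are equally distributed in $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:frob}]
(i) Assume that almost all $p\in\cP$ are Cartier primes. By Lemma~\ref{lem:poles}, the poles of $\omega$ are simple. Let $r$ be a residue, and assume that $K$ contains $L$ and $r$. Let $\sigma\in\Gal(K/\Q)$ restrict to an element of $\Omega$. By Chebotarev's theorem and Lemma~\ref{lem:poles}, we have $\sigma(r)\equiv r^p\equiv r$ modulo infinitely many $\kp$, so that $\sigma(r)=r$. If $\Omega$ generates $\Gal(L/\Q)$, then these $\sigma$ generate $\Gal(K/\Q)$, and $r\in\Q$. The residues are thus rational under either hypothesis, and Proposition \ref{prop:class} shows that \eqref{eq:abel} is algebraically solvable. The converse follows from Theorem \ref{theo:DR}.

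(ii) The subgroup generated by $\Omega$ is normal. Its fixed field is $\Q(\alpha)$ for some algebraic integer $\alpha\notin\Q$, and every $p\in\cP$ splits completely in it. Take $\eta$ as in \eqref{eq:example}.
\end{proof}

\section{The semi-abelian case}\label{sec:semi}

We now prove Theorem \ref{theo:group}. We set $V:=\ker\phi$ and $n:=2g+t$, so that $\dim V=g+t-1\ge1$ and $n\ge2$. The proof depends on a large integer $R$, and we put
\begin{equation}\label{eq:param}
D:=R^{n-2},\qquad N:=DR=R^{n-1},\qquad T:=DR^2=R^n .
\end{equation}
Implied constants never depend on $R$.

\subsection{A family of rational functions}

After enlarging $K$, we may assume that the torus of $G$ is $\Gm^t$. Let $\pr:G\to A$ be the abelian quotient. A function on $G$ has \emph{weight} $\nu\in\Z^t$ if translation by $\zeta\in\Gm^t$ multiplies it by $\zeta^\nu$. The functions of weight $\nu$ are the sections of a line bundle $L_\nu=L_1^{\nu_1}\otimes\cdots\otimes L_t^{\nu_t}$ on $A$, with $L_i\in\mathrm{Pic}^0(A)$. We rigidify $L_\nu$ by evaluation at the origin $0$ of $G$.

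Fix a symmetric very ample line bundle $M$ on $A$ and a section $\theta$ with $\theta(0)\ne0$, which we use to rigidify $M$. If $g=0$, then $A$ is a point and $\theta=1$. For $Q\in A(\Qbar)$, let $M_Q$ and $\theta_Q$ be the pull-backs of $M$ and $\theta$ under translation by $Q$. Enlarging $K$ again, choose $P_i\in A(K)$ with $L_i\simeq M_{P_i}\otimes M^{-1}$, and put $P_\nu:=\sum_i\nu_iP_i$.

If $DQ=P_\nu$, the theorem of the square gives $M_Q^D\simeq M^D\otimes L_\nu$. Let $s_{\nu,Q}$ be the section of $M^D\otimes L_\nu$ that corresponds to $\theta_Q^D$; it is defined up to a non-zero scalar. Then
$$
F_{\nu,Q}:=s_{\nu,Q}/\theta^D
$$
is a rational function of weight $\nu$ on $G$, regular at $0$.

We equip rigidified line bundles on abelian varieties with their canonical metrics at all places \cite[Section 9.5]{BG}. These metrics are compatible with tensor products, with pull-backs by homomorphisms, and with isomorphisms of rigidified bundles. For $L\in\mathrm{Pic}^0$, they are characterized by the fact that $[2]^*L\simeq L^2$ is an isometry. At places of good reduction, they come from the integral models. The height defined by the metrics on $M$ is the N\'eron--Tate height $\widehat h$.

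For a place $v$ of a number field $K'$, we let $|\cdot|_v$ extend a usual absolute value of $\Q$, and we put $d_v:=[K'_v:\Q_v]/[K':\Q]$. We write $\|s\|_v$ for the supremum norm of a section $s$ on $A(\CC_v)$.

\begin{lem}\label{lem:height}
Assume that $\max_i|\nu_i|=O(N)$ and $DQ=P_\nu$. Let $K'\supset K$ be a number field over which $Q$ and $s_{\nu,Q}$ are defined. Then $\sum_vd_v\log\|s_{\nu,Q}\|_v=O(T)$, uniformly in $Q$ and $K'$.
\end{lem}

\begin{proof}
On $A\times A$, let $\mathcal B$ be the pull-back of $M$ by the addition, tensored with the pull-backs of $M^{-1}$ by the two projections. The isomorphism $([2]\times1)^*\mathcal B\simeq\mathcal B^2$ given by the theorem of the cube is an isometry. Hence the metric induced on the restriction of $\mathcal B$ to $A\times\{Q\}$, namely
$$
\mathcal B_Q=M_Q\otimes M^{-1}\otimes (M|_Q)^{-1},
$$
is the canonical one. Here $M|_Q$ is the fibre at $Q$. It follows that $\mathcal B_Q^D\simeq L_\nu$ is an isometry.

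By the product formula, we may take $s_{\nu,Q}=(\theta_Q\otimes e^{-1})^D$, with $e$ a non-zero $K'$-rational element of $M|_Q$. Since $-\sum_vd_v\log\|e\|_v=\widehat h(Q)$, we get
$$
\sum_vd_v\log\|s_{\nu,Q}\|_v=D\,\widehat h(Q)+D\sum_vd_v\log\|\theta\|_v .
$$
The last sum is a constant, and $\widehat h(Q)=\widehat h(P_\nu)/D^2=O(R^2)$.
\end{proof}

\subsection{An interpolation lemma}

Polynomials in the elements of $V$ act as invariant differential operators on $G$. The goal of this section is the following result.

\begin{prop}\label{prop:interp}
There is an integer $\kappa\geq1$ such that the following holds for all large $R$. Let $\cF$ be the finite family of the functions $F_{\nu,Q}$ with $0\le\nu_i\le n\kappa N$ and $DQ=P_\nu$. If $\cD$ is a non-zero polynomial of degree at most $T$ in the elements of $V$, then $(\cD F)(0)\ne0$ for some $F\in\cF$.
\end{prop}

We fix an embedding $\Qbar\subset\CC$ and work over $\CC$. The connected algebraic subgroups of $G_\CC$ are defined over $\Qbar$, because their torsion points are dense in them. So $\phi$ remains non-degenerate. We need the following case of Philippon's zero estimate \cite[Th\'eor\`eme 2.1]{Philippon}.

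\begin{thmx}[Philippon]\label{theo:phil}
Let $\mathcal G$ be a connected commutative complex algebraic group, embedded in a projective space. There is a constant $c$ with the following property. Let $\Sigma\subset\mathcal G$ be a finite set containing $0$. Suppose that a form of degree $T\ge1$ vanishes at all sums of $\dim\mathcal G$ elements of $\Sigma$, but not on all of $\mathcal G$. Then there is a connected algebraic subgroup $H\ne\mathcal G$ such that the image of $\Sigma$ in $\mathcal G/H$ has at most $c\,T^{\dim\mathcal G/H}$ elements.
\end{thmx}

\subsubsection{The dual group}

Write $A=E/\Lambda$ with $E=\Lie A$, and let $z\mapsto\underline z$ be the projection $\Lie G\to E$. By the Appell--Humbert theorem \cite[Chapter 2]{BL}, $\theta$ corresponds to an entire function $\vartheta$ on $E$ with $\vartheta(0)=1$ and
\begin{equation}\label{eq:theta}
\vartheta(w+\lambda)=e_\lambda(w)\vartheta(w),\qquad e_\lambda(w):=\chi(\lambda)\exp\Big(\pi h(w,\lambda)+\frac\pi2h(\lambda,\lambda)\Big)\qquad(\lambda\in\Lambda).
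\end{equation}
Here $h$ is a positive definite Hermitian form, linear in its first variable, whose imaginary part is integral on $\Lambda$. The semicharacter $\chi$ takes the values $\pm1$ because $M$ is symmetric.

Choose $w_i\in E$ above $P_i$. Let $F_i$ be the rational function on $G$ given by the rational section $\theta_{P_i}/\theta$ of $L_i$. The function $F_i(\exp z)\vartheta(\underline z)/\vartheta(\underline z+w_i)$ is entire and has no zero on $\Lie G$. It is multiplied by a constant under translation by any period of $G$ and by any element of $\Lie\Gm^t$. Its logarithmic derivatives are thus holomorphic functions on $A$, hence constants. So it is proportional to $e^{\tau_i(z)}$ for a linear form $\tau_i$ on $\Lie G$.

For $\nu\in\Z^t$, let $\Gamma_\nu\subset E\times(\Lie G)^*$ be the set of pairs
$$
(w,\tau)=\sum_i\nu_i(w_i,\tau_i)+(\lambda,\tau_\lambda),\qquad\text{where }\lambda\in\Lambda\text{ and }\tau_\lambda(z):=-\pi h(\underline z,\lambda).
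$$
For $(w,\tau)\in\Gamma_\nu$, the function $e^\tau$ induces the character $\zeta^\nu$ on $\Gm^t$, and
\begin{equation}\label{eq:period}
\exp\big(\tau(\gamma)+\pi h(w,\underline\gamma)\big)=1\quad\text{for every period $\gamma$ of $G$.}
\end{equation}
Indeed, for $(w_i,\tau_i)$ this expresses the periodicity of $F_i\circ\exp$, and for $(\lambda,\tau_\lambda)$ it holds because $\mathrm{Im}\,h(\lambda,\underline\gamma)\in\Z$.

We define
$$
\mathcal G:=(E\times V^*)/\{(\lambda,\tau_\lambda|_V):\lambda\in\Lambda\}.
$$
This is an extension of $A$ by the vector group $V^*$. Such extensions, whether analytic or algebraic, are classified by $H^1(A,\cO_A)\otimes V^*$ (see \cite[Chapter VII]{Serre}). So $\mathcal G$ is an algebraic group, of dimension $n-1$. After restriction to $V$, all the pairs in $\Gamma_\nu$ have the same class $u(\nu)\in\mathcal G$, and $u:\Z^t\to\mathcal G$ is a homomorphism. The non-degeneracy of $\phi$ is used only in the next lemma.

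\begin{lem}\label{lem:stable}
Let $H\ne\mathcal G$ be a connected algebraic subgroup, and let $B$ be its image in $A$. Let $g'=\dim A/B$, and let $r$ be the rank of the image of $u(\Z^t)$ in $\mathcal G/H$. Then
$$
\dim\mathcal G/H\le2g'+r-1 .
$$
\end{lem}

\begin{proof}
The group $U:=H\cap V^*$ is a linear subspace of $V^*$. Let $V'\subset V$ be its annihilator. Since $\mathcal G/H$ is an extension of $A/B$ by $V^*/U$, we have $\dim\mathcal G/H=g'+\dim V'$.

Let $z\in V'$. The map $(w,\tau)\mapsto\tau(z)+\pi h(\underline z,w)$ induces a continuous homomorphism $\mathcal G\to\CC$ that vanishes on $U$. It vanishes on $H$, because $H/U\simeq B$ is compact. On the complex vector space $\Lie H$, its first term is linear and its second term is antilinear. Hence
\begin{equation}\label{eq:orth}
\tau(z)=h(\underline z,w)=0\qquad\text{for all }z\in V'\text{ and }(w,\tau)\in\Lie H .
\end{equation}
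By Poincar\'e's reducibility theorem, the orthogonal of $\Lie B$ for $h$ is the Lie algebra of an abelian subvariety $A'$ of dimension $g'$. Let $G_1:=\pr^{-1}(A')$. By \eqref{eq:orth}, $V'\subset\Lie G_1$.

Let $\nu\in u^{-1}(H)$. There is a pair $(w,\tau)\in\Gamma_\nu$ with $(w,\tau|_V)\in\Lie H$, and in particular $w\in\Lie B$. By \eqref{eq:period}, $e^\tau$ is trivial on the periods of $G_1$. It thus defines a holomorphic character of $G_1$ of weight $\nu$. This character is algebraic, being a holomorphic section of $L_\nu|_{A'}$. Its differential vanishes on $V'$ by \eqref{eq:orth}.

Let $\nu$ run through a basis of $u^{-1}(H)$. We obtain $t-r$ characters of $G_1$ that are independent on $\Gm^t$. The identity component $G_2$ of their common kernel has dimension $g'+r$, and $V'\subset V\cap\Lie G_2$. If $G_2$ were zero, we would have $g'=0$ and $V'=0$, whence $H=\mathcal G$. So $G_2\ne0$, the form $\phi$ does not vanish on $\Lie G_2$, and $\dim V'\le g'+r-1$.
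\end{proof}

\subsubsection{Proof of Proposition \ref{prop:interp}}

Let $\mathcal V$ be the vector bundle on $A$ whose sections are the functions on $\mathcal G$ that are affine on the fibres of $\mathcal G\to A$. Then $\mathcal G$ is open in the projective bundle $\mathbb P(\mathcal V)$. Fix $b\ge1$ such that $\cO(1)\otimes M^b$ is very ample on $\mathbb P(\mathcal V)$, and use it to embed $\mathcal G$. For large $T$, every holomorphic section of $M^{bT}\otimes\mathrm{Sym}^T\mathcal V$ is given by a form of degree $T$. Let $c$ be the constant of Theorem \ref{theo:phil} for this embedding, and fix an integer $\kappa>c$. We take $R\ge\kappa$.

Assume that $(\cD F)(0)=0$ for all $F\in\cF$. For $(w,\tau)\in E\times V^*$, set
$$
f_{w,\tau}(z):=\left(\frac{\vartheta(\underline z+w)\,e^{\tau(z)}}{\vartheta(\underline z)}\right)^{D}\quad(z\in V),\qquad \Phi(w,\tau):=(\cD f_{w,\tau})(0).
$$
The function $\Phi$ is entire in $w$, and polynomial of degree at most $T$ in $\tau$. It is not zero: if $\cD_j$ is the homogeneous part of highest degree of $\cD$, then the part of degree $j$ in $\tau$ of $\Phi$ is $D^j\cD_j(\tau)\vartheta(w)^D$. By \eqref{eq:theta},
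\begin{equation}\label{eq:Phi}
\Phi(w+\lambda,\tau+\tau_\lambda|_V)=e_\lambda(w)^D\,\Phi(w,\tau).
\end{equation}

Suppose that the class of $(Dw,D\tau)$ in $\mathcal G$ is $u(\nu)$, with $0\le\nu_i\le n\kappa N$. Then $D\tau$ extends to a linear form $\tau'$ on $\Lie G$ with $(Dw,\tau')\in\Gamma_\nu$. By \eqref{eq:theta} and \eqref{eq:period}, the function $(\vartheta(\underline z+w)/\vartheta(\underline z))^De^{\tau'(z)}$ descends to a meromorphic function of weight $\nu$ on $G$. It has the same divisor as $F_{\nu,Q}$, where $Q$ is the class of $w$. Their ratio is a holomorphic function on $A$, hence a constant. Therefore $\Phi(w,\tau)=0$.

Now put $\Psi(w,\tau):=\vartheta(w)^{(b-1)T}\Phi(Rw,R\tau)$. We have $e_{R\lambda}(Rw)^D=e_\lambda(w)^T$, because $DR^2=T$ and $\chi=\pm1$. By \eqref{eq:Phi}, $\Psi$ is a non-zero section of $M^{bT}\otimes\mathrm{Sym}^T\mathcal V$. It is thus given by a form of degree $T$. Since $DR=N$, this form vanishes at all sums of $n-1$ elements of the finite set
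$$
\Sigma:=\{\xi\in\mathcal G:\ N\xi=u(\nu)\text{ for some }\nu\text{ with }0\le\nu_i\le\kappa N\}.
$$

Let $H$ be given by Theorem \ref{theo:phil}. Put $d':=\dim\mathcal G/H$, and let $g'$ and $r$ be as in Lemma~\ref{lem:stable}. The set $\Sigma$ is stable under translation by the $N$-torsion of $\mathcal G$. Since $H$ is divisible, this torsion maps onto the $N$-torsion of $\mathcal G/H$, which has order $N^{2g'}$. Moreover, the image of $N\Sigma$ in $\mathcal G/H$ has at least $(\kappa N)^r$ elements. By Lemma \ref{lem:stable} and \eqref{eq:param}, we get
$$
c\,T^{d'}\ \ge\ \kappa^rN^{2g'+r}\ \ge\ \kappa^rN^{d'+1}\ =\ \kappa^rR^{\,n-1-d'}\,T^{d'} .
$$
If $r\ge1$, this contradicts $\kappa>c$, because $d'\le n-1$. If $r=0$, then $d'\le2g-1\le n-2$, and this contradicts $R>c$. \qed

\subsection{Proof of Theorem \ref{theo:group}}\label{sec:det}

Let $\partial_1,\dots,\partial_d$ be a $K$-basis of $V$ whose first $k$ elements span $W$. Fix an integer $\beta\ge1$, on which the implied constants may now depend. We call
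$$
\alpha_1+\dots+\alpha_k+\beta(\alpha_{k+1}+\dots+\alpha_d)
$$
the \emph{weighted degree} of the monomial $\partial^\alpha=\partial_1^{\alpha_1}\cdots\partial_d^{\alpha_d}$. Let $I\subset\Z_{\ge0}^d$ be the set of exponents of weighted degree at most $T$, and let $S$ be its cardinality. We put
$$
\mu:=\sum_{\alpha\in I}\alpha_1,\qquad \mu':=\sum_{\alpha\in I}(\alpha_{k+1}+\dots+\alpha_d).
$$
By symmetry, $\sum_{\alpha\in I}\alpha_i=\mu$ for every $i\le k$. As $I$ is the set of lattice points in a dilated simplex, we have
\begin{equation}\label{eq:mu}
\mu\sim\frac{ST}{d+1}\quad(R\to\infty),\qquad\text{while}\qquad \mu'\le\frac{ST}\beta .
\end{equation}

By Proposition \ref{prop:interp}, the matrix $\big((\partial^\alpha F)(0)\big)_{\alpha\in I,\,F\in\cF}$ has independent rows. We can thus choose $F_j=s_j/\theta^D\in\cF$, for $1\le j\le S$, such that
$$
\Delta:=\det\big((\partial^\alpha F_j)(0)\big)_{\alpha\in I,\ 1\le j\le S}\ne0 .
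$$
Let $K'\supset K$ be a number field over which these data are defined. For a place $v$ of $K'$, set
$$
\ell_v:=\log|\Delta|_v-\sum_{j=1}^S\log\|s_j\|_v .
$$
By the product formula and Lemma \ref{lem:height},
\begin{equation}\label{eq:product}
\sum_vd_v\ell_v\ge-O(ST).
\end{equation}
We now bound each $\ell_v$ from above. The constants in these bounds depend only on the place of $K$ below $v$, so that the degree of $K'$ plays no role.

For $Z\in G(\CC_v)$, evaluation at $Z$ is a linear form on the fibre of $L_i$ at $\pr Z$. Let $\rho_i(Z)>0$ be its norm. If $F_j$ has weight $\nu$, then
\begin{equation}\label{eq:size}
|F_j(Z)|_v\le\|s_j\|_v\ \|\theta(\pr Z)\|^{-D}\prod_{i=1}^t\rho_i(Z)^{\nu_i}.
\end{equation}
The functions $\rho_i$ are continuous. They satisfy $\rho_i(2Z)=\rho_i(Z)^2$, because duplication on $G$ induces the isometry $[2]^*L_i\simeq L_i^2$.

\subsubsection{Archimedean places}

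Let $\vartheta$ and $h$ be as in \eqref{eq:theta}, for the embedding given by $v$. The canonical metric is $\|\theta(\exp w)\|=|\vartheta(w)|e^{-\pi h(w,w)/2}$. The duplication formula gives $\log\rho_i(\exp z)=O(1+|z|)$. Write $z=\sum_iz_i\partial_i$. By \eqref{eq:size}, the entire function $\widetilde F_j(z):=\vartheta(\underline z)^DF_j(\exp z)$ is bounded on the polydisc $|z_i|\le R$ by
$$
\|s_j\|_v\,e^{O(DR^2+NR)}=\|s_j\|_v\,e^{O(T)} .
$$
Since $\alpha!\le T^{|\alpha|}$ for $\alpha\in I$ and $T/R=N$, Cauchy's inequality yields
$$
|(\partial^\alpha\widetilde F_j)(0)|\le\|s_j\|_v\,N^{|\alpha|}e^{O(T)} .
$$
The set $I$ is stable under decreasing a coordinate, and $\vartheta(0)=1$. By Leibniz's rule, replacing the $F_j$ by the $\widetilde F_j$ is therefore a unipotent operation on the rows of $\Delta$. Expanding the determinant and using $\log S!=O(ST)$, we get
\begin{equation}\label{eq:arch}
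\ell_v\le(k\mu+\mu')\log N+O(ST).
\end{equation}

\subsubsection{Finite places}

Choose $p_0\ge\beta$, independent of $R$, such that the following hold at every prime $\kp$ of $K$ above a prime $p>p_0$, with local ring $\cO_\kp$.
\begin{itemize}
\item The prime $\kp$ is unramified over $\Q$.
\item Over $\cO_\kp$, the group $G$ extends to an extension of an abelian scheme by $\Gm^t$, and $\theta$ extends to a section of the rigidified model of $M$.
\item The form $\phi$ and the derivations $\partial_i$ are integral, and the reductions of the $\partial_i$ form a basis of the kernel of the reduction of $\phi$.
\end{itemize}

First let $v\mid p$ with $p\le p_0$. The exponential map sends a small polydisc of $V\otimes\CC_v$ analytically into the affine open set where $\theta\circ\pr\ne0$. We can choose this polydisc independently of $R$, with $\|\theta\|^{-1}$ and the $\rho_i$ bounded on its image. By \eqref{eq:size} and Cauchy's inequality, $|(\partial^\alpha F_j)(0)|_v\le\|s_j\|_ve^{O(T)}$. Hence
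\begin{equation}\label{eq:bad}
\ell_v\le O(ST).
\end{equation}

Now let $v\mid\kp\mid p$ with $p>p_0$. Let $\mathcal R$ be the local ring, at the origin of the special fibre, of the model of $G$ over the valuation ring of $v$. It is stable under the $\partial_i$. Multiplying the $s_j$ by scalars does not change $\ell_v$. We may thus assume that they are integral with non-zero reduction, so that $\|s_j\|_v=1$. Since $\theta$ generates $M$ along the zero section, we have $F_j\in\mathcal R$. This already gives
\begin{equation}\label{eq:large}
\ell_v\le0 .
\end{equation}

We improve on this bound for $p\le T$. Put $e=1$ if $\kp$ is active for $W$, and $e=0$ otherwise. On the reduction of $W$, the $p$-semilinear map $\partial\mapsto\phi(\partial^p)$ has a kernel of codimension $e$, because the residue field is perfect. Changing $\partial_1,\dots,\partial_k$ by a matrix in $\mathrm{GL}_k(\cO_\kp)$ preserves the $\cO_\kp$-module spanned by the $\partial^\alpha$, $\alpha\in I$, and so multiplies $\Delta$ by a unit. We may therefore assume that $\phi(\partial_i^p)\equiv0$ for $i\le k-e$. For these $i$, there is $\partial_i'\in\sum_j\cO_\kp\partial_j$ such that $\partial_i^p\equiv\partial_i'$ modulo $\kp$. As $\kp$ is unramified, this gives
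\begin{equation}\label{eq:div}
(\partial_i^p-\partial_i')\,\mathcal R\subset p\,\mathcal R .
\end{equation}

In the row of index $\alpha$, we replace $\partial^\alpha$ by
$$
\prod_{i\le k-e}(\partial_i^p-\partial_i')^{\lfloor\alpha_i/p\rfloor}\,\partial_i^{\,\alpha_i-p\lfloor\alpha_i/p\rfloor}\ \prod_{i>k-e}\partial_i^{\alpha_i}.
$$
Since $p>\beta$, this operator differs from $\partial^\alpha$ by a combination of monomials of smaller weighted degree. So $\Delta$ is unchanged. By \eqref{eq:div}, the new row is divisible by $p$ to the power $\sum_{i\le k-e}\lfloor\alpha_i/p\rfloor$. Summing over $\alpha\in I$, we obtain
\begin{equation}\label{eq:good}
\ell_v\le-(k-e)\Big(\frac\mu p-S\Big)\log p .
\end{equation}

\subsubsection{Conclusion}

We insert into \eqref{eq:product} the bounds \eqref{eq:arch} and \eqref{eq:bad}, then \eqref{eq:good} for $p_0<p\le T$ and \eqref{eq:large} for $p>T$. The average of $e$ over the places $v\mid p$, with the weights $d_v$, is $\varepsilon_W(p)$. By Chebyshev's bound $\sum_{p\le T}\log p=O(T)$, we find
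$$
\mu\sum_{p\le T}\big(k-\varepsilon_W(p)\big)\frac{\log p}p\ \le\ (k\mu+\mu')\log N+O(ST).
$$
We divide by $\mu$, and use \eqref{eq:mu}, Mertens' estimate and $\log N=(1-1/n)\log T$. This gives
\begin{equation}\label{eq:final}
\sum_{p\le T}\varepsilon_W(p)\frac{\log p}p\ \ge\ \Big(\frac kn-\frac{\mu'}\mu\Big)\log T-O(1).
\end{equation}

Given a large $X$, take $R=\lfloor X^{1/n}\rfloor$, so that $T\le X$ and $\log T=\log X+O(1)$. If $W=V$, then $\mu'=0$, and \eqref{eq:final} is the required inequality with error $O(1)$. In general, \eqref{eq:mu} and \eqref{eq:final} show that
$$
\liminf_{X\to\infty}\ \frac1{\log X}\sum_{p\le X}\varepsilon_W(p)\frac{\log p}p\ \ge\ \frac kn-\frac{d+1}\beta .
$$
The left-hand side does not depend on $\beta$. Letting $\beta\to\infty$ proves Theorem \ref{theo:group}. \qed

\bigskip

\noindent Keywords: Abel's problem, Gauss congruences, Cartier operator, $p$-curvature, Semi-abelian varieties, Interpolation determinants.

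\medskip

\noindent MSC2020: 11A07, 11J81; 11G10, 12H05, 34A05.

\end{document}
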